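\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\disp{\displaystyle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Ob{\overline\Omega}
\def\cF{\mathcal F}
\def\cP{\mathcal P}

\begin{document}

\title[SIS models with strong cross-diffusion]{Limiting prevalence and disease suppression for two frequency-dependent SIS epidemic models with strong cross-diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two frequency-dependent SIS epidemic models in a heterogeneous habitat, in which susceptible individuals move down the gradient of the infected density with sensitivity $\chi$. The basic reproduction number $\mathcal R_0$ does not depend on $\chi$, so avoidance has no effect on the invasion threshold. We show that it nevertheless controls the size of the epidemic. In any dimension, the largest long-time infected density, taken over all solutions, converges as $\chi\to\infty$ to an explicit constant which is independent of the diffusion rates. For the model with constant total population, the corresponding infected fraction is the harmonic mean of the local endemic prevalences $(1-\gamma/\beta)_+$. In particular, the limit is zero for both models whenever recovery exceeds transmission somewhere, however small that region and however large $\mathcal R_0$. In this case, if $\mathcal R_0>1$, the infected density of every solution of the model with varying total population is eventually of exact order $\chi^{-1/2}$ in one and two dimensions, and of this order up to a logarithmic factor in higher dimensions. The proofs do not assume convergence to equilibrium. They rest on a maximum principle for a limiting parabolic inequality which holds only where the gradient is nonzero.
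\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the effect of a large cross-diffusion coefficient $\chi$ on the SIS epidemic systems
\be\label{SIS1}
\begin{cases}
\disp S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)-\beta(x)\frac{SI}{S+I}+\gamma(x)I,&x\in\Omega,\ t>0,\\[2mm]
\disp I_t=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I,&x\in\Omega,\ t>0,\\[2mm]
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\ee
and
\be\label{SIS2}
\begin{cases}
\disp S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)+\Lambda(x)-S-\beta(x)\frac{SI}{S+I}+\gamma(x)I,&x\in\Omega,\ t>0,\\[2mm]
\disp I_t=d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x)I,&x\in\Omega,\ t>0,\\[2mm]
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\ee
which were proposed by Li, Peng and Xiang \cite{LPX}. The habitat $\Omega\subset\mathbb R^n$, $n\geq1$, is a bounded smooth domain with outer normal $\nu$. The densities of susceptible and infected individuals are $S$ and $I$, and their diffusion rates are $d_S,d_I>0$. The transmission rate $\beta$, the recovery rate $\gamma$ and the recruitment rate $\Lambda$ are positive and H\"older continuous on $\Ob$. The constant $\chi>0$ measures how strongly the susceptible avoid the infected. The initial data satisfy
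\be\label{initial}
0\leq S_0\in C(\Ob),\qquad 0\leq I_0\in W^{1,\infty}(\Omega),\qquad I_0\not\equiv0 .
\ee
System \eqref{SIS1} conserves the total population, and for this system we always prescribe
\be\label{mass}
\int_\Omega(S+I)\,dx=N>0 .
\ee
A positive steady state is called an endemic equilibrium (EE), and a point $x$ with $\beta(x)<\gamma(x)$ is called a \emph{low-risk site}.

For $\chi=0$, system \eqref{SIS1} is the model of Allen, Bolker, Lou and Nevai \cite{Allen}. They introduced the basic reproduction number
\[
\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}\frac{\int_\Omega\beta\varphi^2dx}{\int_\Omega(d_I|\nabla\varphi|^2+\gamma\varphi^2)\,dx}
\]
and showed that the disease dies out if $\mathcal R_0<1$, while a unique EE exists if $\mathcal R_0>1$. They also found that, when there are low-risk sites, the infected component of the EE vanishes as $d_S\to0$. Li, Peng and Wang \cite{LPW} showed that this way of controlling the disease fails for \eqref{SIS2} with $\chi=0$. Such results describe equilibria, and the EE is known to be stable only under additional assumptions \cite{PL,BDLZ}. In fact, Li, Song, Zhang and Zhou \cite{LSZZ} have recently constructed time-periodic solutions of \eqref{SIS1} with $\chi=0$. A control strategy should therefore be tested on all solutions and not only on the EE.

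The question raised in \cite{LPX} is whether avoidance helps to control the disease. It was proved there that both systems have unique global bounded classical solutions, which are positive for $t>0$, and that the threshold between extinction and persistence is still $\mathcal R_0=1$, for every $\chi$. Global stability of the EE was obtained for small $\chi$ and special coefficients. For \eqref{SIS2} with $\chi$ fixed, the infected component of the EE was shown to stay positive as $d_S\to0$, and the authors concluded that cross-diffusion does not help to eliminate the disease in that model. Later work has treated unbounded forces of infection, for which global solvability is itself an issue \cite{LX,TW}. Lou, Salako, Tao and Zhou \cite{LSTZ} explored strong avoidance numerically in a mass-action model with logarithmic sensitivity. We know of no earlier result on the time-dependent solutions of \eqref{SIS1} or \eqref{SIS2} as $\chi\to\infty$.

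Our purpose is to determine exactly how much strong avoidance achieves. For either model, consider the worst long-time outcome
\be\label{defP}
\cP(\chi)=\sup_{(S_0,I_0)}\ \limsup_{t\to\infty}\|I(\cdot,t)\|_{L^\infty(\Omega)},
\ee
where the supremum is over all data obeying \eqref{initial}, and also \eqref{mass} in the case of \eqref{SIS1}. Put
\[
\Gamma=\int_\Omega\frac{\gamma}{(\beta-\gamma)_+}\,dx\in(0,\infty],\qquad L=\int_\Omega\Lambda\,dx,
\]
with the conventions $1/0=\infty$ and $1/\infty=0$. The main result, Theorem \ref{main}, states that in every dimension and for all coefficients
\be\label{formula}
\lim_{\chi\to\infty}\cP(\chi)=I_\infty:=
\begin{cases}
\disp\frac{N}{|\Omega|+\Gamma}&\text{for \eqref{SIS1}},\\[3mm]
\disp\frac{L}{\Gamma}&\text{for \eqref{SIS2}},
\end{cases}
\ee
uniformly for bounded $d_S$. When $I_\infty>0$, the infected component of every EE converges to this value (Theorem \ref{EE}). For \eqref{SIS1} with $\beta>\gamma$ on $\Ob$, the same constant appeared in \cite[Theorem 5.2]{LPX} as the limit of the EE for $d_S\to0$.

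For \eqref{SIS1}, the limiting infected fraction $|\Omega|I_\infty/N$ is the harmonic mean over $\Omega$ of $(1-\gamma/\beta)_+$, which is the endemic prevalence that each site would have in isolation. Thus the outcome under strong avoidance is governed by the safest part of the habitat. In particular, $I_\infty=0$ for both models as soon as there is one low-risk site. In that case we also obtain rates. Every solution falls exponentially fast, at a rate independent of $\chi$, below a constant multiple of
\be\label{rho}
\rho(\chi)=
\begin{cases}
\chi^{-1/2},&n\leq2,\\
\chi^{-1/2}(\ln\chi)^{1/2},&n\geq3,
\end{cases}
\qquad\chi\geq2;
\ee
see Theorem \ref{suppress}. For \eqref{SIS2} with $\mathcal R_0>1$, Theorem \ref{lower} gives the matching lower bound, so that every solution satisfies
\be\label{twosided}
c\,\chi^{-1/2}\leq\liminf_{t\to\infty}\min_{\Ob}I(\cdot,t)\leq\limsup_{t\to\infty}\max_{\Ob}I(\cdot,t)\leq C\rho(\chi).
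\ee
The constants do not depend on $\chi$, on the initial data, or on $d_S$ in a bounded range. Hence the conclusion of \cite{LPX} for fixed $\chi$ extends to all solutions, but it is reversed in the limit of strong avoidance. If there is a low-risk site, avoidance makes the infection arbitrarily small in the very model where slowing down the susceptible is of no use. The upper bound requires little of the reaction terms, and we prove it for a class of taxis systems which includes seasonal epidemic models and models of predator evasion (Theorem \ref{general}).

The difficulty is that no Lyapunov functional or comparison principle is known for these systems, and that $S$ may concentrate and oscillate as $\chi\to\infty$. We avoid describing $S$. We show only that a bounded population cannot keep running downhill at high speed, so that in the limit there is no transmission where $\nabla I\neq0$. The limit of $I$ thus satisfies a parabolic inequality away from its critical points. Elliptic equations of this kind were studied by Caffarelli and Salazar \cite{CS} and by Imbert and Silvestre \cite{IS}. In our problem the maximum of the limit decays at a fixed rate unless the limit is constant in space. At the times when it is constant, all sites grow at one common rate, and the size of the population limits that rate.

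Some questions are left open. We do not know whether the logarithm in \eqref{rho} is needed. For \eqref{SIS1} we do not know the optimal rate over all solutions; the infected density at the EE has the smaller order $\chi^{-1}\ln\chi$ (Proposition \ref{EE1}). Finally, when $I_\infty>0$ we do not claim that each individual solution approaches $I_\infty$.

The paper is arranged as follows. Section 2 contains estimates which are uniform in $\chi$ and derives the limiting problem. Section 3 proves the maximum principle for that problem. In Section 4 we obtain the suppression of the disease in the presence of low-risk sites, and in Section 5 the lower bound for \eqref{SIS2}. Section 6 identifies the limit of the EE and proves \eqref{formula}.

\section{Uniform Estimates and the Limiting Problem}

From now on $\Omega,d_I,\beta,\gamma,\Lambda,N$ and a number $D>0$ are fixed, and $0<d_S\leq D$. Unless stated otherwise, $c$ and $C$ denote positive constants which are independent of $\chi$, of $d_S$ and of the solution. We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$, $I(t)$ for $I(\cdot,t)$, and $Q=\Omega\times(0,1)$. For $g\in\{\beta,\gamma,\Lambda\}$, the maximum and minimum of $g$ on $\Ob$ are $g^*$ and $g_*$.

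We begin with two known facts. For the first, see \cite{Stewart} and \cite[Lemma 1.3]{Winkler}; the third estimate follows from the other two and the semigroup law.

\begin{lemma}\label{heat}
Let $(e^{s\Delta})_{s\geq0}$ be the Neumann heat semigroup on $C(\Ob)$, and let $T>0$. For $0<s\leq T$ and $g\in C(\Ob)$,
\[
s^{1/2}\|\nabla e^{s\Delta}g\|+s\|\Delta e^{s\Delta}g\|+s^{3/2}\|\nabla\Delta e^{s\Delta}g\|\leq C(T)\|g\|.
\]
For $s$ in a compact subset of $(0,\infty)$, the heat kernel lies between two positive constants.
\end{lemma}

The second is the Morse--Sard theorem in Sobolev spaces, applied after extension to $\mathbb R^n$. It is classical for $n=1$, and is due to De Pascale \cite{DP} for $n=2$; see also \cite{Figalli}.

\begin{lemma}\label{sard}
If $n\leq2$, $p>2$ and $v\in W^{2,p}(\Omega)\subset C^1(\Ob)$, then the set of critical values $\{v(x):x\in\Ob,\ \nabla v(x)=0\}$ has measure zero.
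\end{lemma}

It is convenient to work with the more general system
\be\label{gen}
\begin{cases}
S_t=d_S\Delta S+\chi\nabla\cdot(S\nabla I)+h(x,t),&x\in\Omega,\\
I_t=d_I\Delta I+q(x,t)I,&x\in\Omega,\\
\partial_\nu S=\partial_\nu I=0,&x\in\partial\Omega.
\end{cases}
\ee
Here $h$ and $q$ are continuous up to $\partial\Omega$ and may depend on the solution in any way. Solutions are classical, with $S\geq0$ and $I>0$. We assume that, for some constants $K,\lambda>0$ and at all times considered,
\begin{itemize}
\item[(H1)] $|q|\leq K$, \ $\int_\Omega S\,dx\leq K$ \ and \ $\int_\Omega h_+\,dx\leq K$;
\item[(H2)] $q\leq-\lambda+KS/I$.
\end{itemize}
Setting $\sigma=0$ for \eqref{SIS1} and $\sigma=1$ for \eqref{SIS2}, both models take the form \eqref{gen} with
\be\label{theta}
\theta=\frac{S}{S+I},\qquad q=\beta\theta-\gamma,\qquad h=\sigma(\Lambda-S)-qI .
\ee

\begin{lemma}\label{L1}
There is $K_0>0$ such that every solution of \eqref{SIS1} or \eqref{SIS2} satisfies
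\[
\int_\Omega(S+I)\,dx\leq K_0\Big(1+\int_\Omega(S_0+I_0)\,dx\Big)\quad\text{for all }t>0,
\]
and $\int_\Omega(S+I)\,dx\leq K_0$ for all large $t$. On any time interval where $\int_\Omega(S+I)\,dx\leq B$, the hypotheses {\rm(H1)} and {\rm(H2)} hold with any $\lambda\in(0,\gamma_*]$ and some $K=K(B)$.
\end{lemma}

\begin{proof}
For \eqref{SIS1} the mass bounds are trivial. For \eqref{SIS2} we follow \cite[Lemma 2.2]{LPX}. Let $a=1/(2\beta^*)$ and $y=\int_\Omega(S+(1+a)I)\,dx$. Since $\theta I\leq S$,
\[
y'\leq L-\frac12\int_\Omega S\,dx-a\gamma_*\int_\Omega I\,dx\leq L-cy,
\]
which gives both bounds. The last assertion follows from $0\leq\theta\leq\min\{1,S/I\}$ and $h\leq\sigma\Lambda+\gamma I$.
\end{proof}

The next lemma uses only the equation for $I$.

\begin{lemma}\label{reg}
Let $I>0$ solve $I_t=d_I\Delta I+qI$, $\partial_\nu I=0$ for $t\in[t_0-1,t_0+1]$, with $|q|\leq K$. Set
\[
M=\|I(t_0)\|,\qquad u(x,t)=I(x,t_0+t)/M,\qquad u^\varepsilon(t)=e^{\varepsilon\Delta}u(t).
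\]
Then the following hold, with constants depending only on $\Omega$, $d_I$, $K$ and $p$.
\begin{itemize}
\item[(i)] $c\leq u\leq C$ on $\Ob\times[-\frac12,1]$, and $\|u\|_{W^{2,1}_p(Q)}\leq C$ for each $p\in(1,\infty)$.
\item[(ii)] For $0<\varepsilon\leq1$ and $0\leq t\leq1$,
\[
\|\nabla u^\varepsilon(t)-\nabla u(t)\|\leq C\sqrt\varepsilon,\qquad\|\Delta u^\varepsilon(t)\|+\|u^\varepsilon_t(t)\|\leq C\ln(2/\varepsilon).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) By comparison, $u(t)$ lies between $e^{-2K}$ and $e^{2K}$ times $e^{d_I(t+1)\Delta}u(-1)$. By the kernel bounds, $u$ is therefore comparable to $\int_\Omega u(-1)\,dx$ on $\Ob\times[-\frac12,1]$. Since $\|u(0)\|=1$, this integral is comparable to $1$. The parabolic $L^p$ estimates give the second assertion.

(ii) With $q$ translated in time like $u$, we have
\[
u^\varepsilon(t)=e^{(\varepsilon+d_I(t+\frac12))\Delta}u(-\tfrac12)+\int_0^{t+\frac12}e^{(\varepsilon+d_Is)\Delta}(qu)(t-s)\,ds .
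\]
Lemma \ref{heat} and (i) yield
\begin{align*}
\|\Delta u^\varepsilon(t)\|&\leq C+C\int_0^{3/2}(\varepsilon+d_Is)^{-1}ds\leq C\ln(2/\varepsilon),\\
\|\nabla\Delta u^\varepsilon(t)\|&\leq C+C\int_0^{3/2}(\varepsilon+d_Is)^{-3/2}ds\leq C\varepsilon^{-1/2}.
\end{align*}
As $\partial_\varepsilon u^\varepsilon=\Delta u^\varepsilon$, integrating the second inequality in $\varepsilon$ gives the gradient estimate. Finally, $u_t^\varepsilon=d_I\Delta u^\varepsilon+e^{\varepsilon\Delta}(qu)$.
\end{proof}

We record two consequences of $|q|\leq K$ for solutions which start at time $0$. The first is Lemma \ref{reg}(i), and the second is the maximum principle:
\be\label{harnack}
\|I(t)\|\leq C\min_{\Ob}I(t)\quad(t\geq2),\qquad\|I(t+s)\|\leq e^{Ks}\|I(t)\|\quad(s,t\geq0).
\ee

We now derive the limiting problem. It asks for $\bar q\in L^\infty(Q)$ and a function $U$, positive on $\overline Q$ and belonging to $W^{2,1}_p(Q)$ for all $p<\infty$, such that
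\be\label{limit}
\begin{cases}
U_t=d_I\Delta U+\bar qU&\text{a.e. in }Q,\\
\bar q\leq-\lambda&\text{a.e. in }\{\nabla U\neq0\},\\
\partial_\nu U=0&\text{on }\partial\Omega\times(0,1).
\end{cases}
\ee
Note that such a $U$ belongs to $C([0,1];C^1(\Ob))$.

\begin{proposition}\label{compact}
Let $(S_k,I_k)$ solve \eqref{gen} for $t\in[-1,1]$, with coefficients $\chi_k\geq2$, $d_{S,k}\in(0,D]$, $h_k$ and $q_k$. Suppose that {\rm(H1)} and {\rm(H2)} hold with fixed $K$ and $\lambda$, and that $M_k=\|I_k(0)\|$ satisfies
\[
M_k/\rho(\chi_k)\to\infty .
\]
Then, along a subsequence, $u_k=I_k/M_k\to U$ in $C([0,1];C^1(\Ob))$ and $q_k\to\bar q$ weakly$^*$ in $L^\infty(Q)$, where $(U,\bar q)$ solves \eqref{limit}.
\end{proposition}

\begin{proof}
Lemma \ref{reg}(i) and the Sobolev embedding give the convergence and all the assertions except the second line of \eqref{limit}. To prove that line, put $s_k=S_k/I_k$. Then
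\be\label{sk}
q_k+\lambda\leq Ks_k,\qquad0\leq s_k\leq CS_k/M_k\qquad\text{in }Q.
\ee
Let $J\subset(0,1)$ be an interval, and let $0\leq\zeta\in C^{2,1}(\Ob\times\overline J)$ satisfy $\partial_\nu\zeta=0$. The equation for $S_k$ gives
\[
\frac d{dt}\int_\Omega S_k\zeta\,dx=\int_\Omega S_k(\zeta_t+d_{S,k}\Delta\zeta)\,dx-\chi_kM_k\int_\Omega S_k\nabla u_k\cdot\nabla\zeta\,dx+\int_\Omega h_k\zeta\,dx .
\]
Integrating over $J$ and using (H1), we obtain
\be\label{test}
\chi_kM_k\int_J\int_\Omega S_k\nabla u_k\cdot\nabla\zeta\,dxdt\leq C\sup_{t\in J}\big(\|\zeta\|+\|\zeta_t\|+\|\Delta\zeta\|\big).
\ee

\emph{Case 1: $n\geq3$.} Take $J=(0,1)$ and $\zeta=u_k^\varepsilon$, where $\varepsilon=(2+\chi_kM_k)^{-1}$. By Lemma \ref{reg}(ii),
\[
\nabla u_k\cdot\nabla\zeta\geq\tfrac12|\nabla u_k|^2-\tfrac12|\nabla u_k-\nabla\zeta|^2\geq\tfrac12|\nabla u_k|^2-C\varepsilon .
\]
Since $\chi_kM_k\varepsilon\leq1$, it follows from \eqref{sk}, \eqref{test} and Lemma \ref{reg}(ii) that
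\[
\int_Qs_k|\nabla u_k|^2\,dxdt\leq C\,\frac{\ln(2+\chi_kM_k)}{\chi_kM_k^2}.
\]
Write $M_k=R_k\rho(\chi_k)$. For $R_k\geq1$, the right-hand side is at most $C\ln(2R_k\chi_k)/(R_k^2\ln\chi_k)$, and this tends to zero because $R_k\to\infty$. Multiplying the first inequality in \eqref{sk} by $|\nabla u_k|^2$ and passing to the weak limit, we get $(\bar q+\lambda)|\nabla U|^2\leq0$ a.e.

\emph{Case 2: $n\leq2$.} Now we know only that $\chi_kM_k^2\to\infty$, and we use a test function independent of $k$. Let $(x_0,t_0)\in Q$ be such that $a=U(x_0,t_0)$ is not a critical value of $U(t_0)$ on $\Ob$. By compactness there are $\delta,\kappa>0$ with
\[
|\nabla U(t_0)|^2\geq3\kappa\quad\text{on }\{x\in\Ob:|U(x,t_0)-a|\leq2\delta\}.
\]
Letting $k\to\infty$ in Lemma \ref{reg}(ii), we see that $e^{\varepsilon\Delta}U(t_0)\to U(t_0)$ in $C^1(\Ob)$ as $\varepsilon\to0$. We may thus fix $\varepsilon$ so that $\varphi=e^{\varepsilon\Delta}U(t_0)$ satisfies $\|\varphi-U(t_0)\|<\delta$ and
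\[
\nabla\varphi\cdot\nabla U(t_0)\geq2\kappa\quad\text{on }E=\{x\in\Ob:|\varphi(x)-a|\leq\delta\}.
\]
Then there is an open interval $J\ni t_0$ such that $\nabla\varphi\cdot\nabla u_k\geq\kappa$ on $E\times J$ for all large $k$. Choose a smooth function $G\geq0$ with $G'>0$ on $(a-\delta,a+\delta)$ and $G'=0$ elsewhere. Taking $\zeta=G(\varphi)$ in \eqref{test} and using \eqref{sk}, we find
\[
\int_J\int_\Omega s_kG'(\varphi)\,dxdt\leq\frac{C(\kappa,\zeta)}{\chi_kM_k^2}\to0 .
\]
Since $G'(\varphi(x_0))>0$, it follows from \eqref{sk} that $\bar q\leq-\lambda$ a.e. in an open neighborhood of $(x_0,t_0)$.

Let $\mathcal O$ be the union of all these neighborhoods. Countably many of them cover $\mathcal O$, so $\bar q\leq-\lambda$ a.e. in $\mathcal O$. For a.e. $t$ we have $U(t)\in W^{2,3}(\Omega)$, and then the critical values of $U(t)$ form a null set $Z_t$ by Lemma \ref{sard}. The section at time $t$ of the measurable set $\{\nabla U\neq0\}\setminus\mathcal O$ is contained in
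\[
\{x\in\Omega:\nabla U(x,t)\neq0,\ U(x,t)\in Z_t\},
\]
which is null by the coarea formula. By Fubini's theorem, $\{\nabla U\neq0\}\setminus\mathcal O$ is null. This completes the proof.
\end{proof}

\section{A Maximum Principle for the Limiting Problem}

Throughout this section $(U,\bar q)$ is a solution of \eqref{limit}. We put
\[
M(t)=\max_{\Ob}U(t),\qquad\cF=\{t\in[0,1]:U(t)\text{ is constant on }\Omega\}.
\]
The function $M$ is continuous and the set $\cF$ is closed. Problem \eqref{limit} gives no information at critical points of $U$, which is where the usual proof of the maximum principle takes place. Indeed, every positive smooth function of $t$ alone is a solution. To deal with this we borrow the weight function used in Carleman estimates by Fursikov and Imanuvilov \cite[Lemma 1.1]{FI}.

\begin{lemma}\label{weight}
For every open ball $\omega$ with $\overline\omega\subset\Omega$ there is $\eta\in C^2(\Ob)$ such that $\eta>0$ in $\Omega$, $\eta=0$ on $\partial\Omega$ and $\nabla\eta\neq0$ on $\Ob\setminus\omega$.
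\end{lemma}

\begin{lemma}\label{decay}
If $0\leq a<b\leq1$ and $(a,b)\cap\cF=\emptyset$, then $M(b)\leq e^{-\lambda(b-a)}M(a)$.
\end{lemma}

\begin{proof}
Let $V=e^{\lambda t}U$ and $M_V(t)=e^{\lambda t}M(t)$. It suffices to show that $M_V$ is nonincreasing near each $t_0\in(a,b)$. Since $V(t_0)$ is not constant, there are a ball $\omega$ with $\overline\omega\subset\Omega$ and an open interval $J\ni t_0$ such that
\be\label{ball}
V(x,t)<M_V(s)\quad\text{for all }x\in\omega\text{ and }s,t\in J.
\ee
Let $\eta$ be given by Lemma \ref{weight}. Then $\partial_\nu\eta\leq0$, and $|\nabla\eta|\geq c_0$ on $\Ob\setminus\omega$ for some $c_0>0$. Fix $s\in J$ and $\varepsilon>0$. For $t\in J$ with $t\geq s$, set
\[
W=V-M_V(s)+\varepsilon\big(\eta-\|\eta\|-d_I\|\Delta\eta\|(t-s)\big).
\]
We have $W(s)\leq0$, $\partial_\nu W\leq0$ and
\[
W_t-d_I\Delta W\leq(\bar q+\lambda)V\quad\text{a.e.}
\]
The right-hand side is bounded by a constant $C_1>0$, and it is nonpositive a.e. on $\{\nabla V\neq0\}$. At a point where $W>0$ and $\nabla V=0$, we have $x\notin\omega$ by \eqref{ball}, and so $|\nabla W|=\varepsilon|\nabla\eta|\geq\varepsilon c_0$. Consequently, with $C_2=C_1/(\varepsilon c_0)$,
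\[
W_t-d_I\Delta W\leq C_2|\nabla W|\quad\text{a.e. on }\{W>0\}.
\]
Multiplying by $W_+$ and integrating by parts, we obtain
\[
\frac12\frac d{dt}\int_\Omega W_+^2\,dx\leq-d_I\int_\Omega|\nabla W_+|^2dx+C_2\int_\Omega|\nabla W_+|W_+\,dx\leq\frac{C_2^2}{4d_I}\int_\Omega W_+^2\,dx .
\]
Hence $W\leq0$. Letting $\varepsilon\to0$ gives $M_V(t)\leq M_V(s)$.
\end{proof}

To treat the times in $\cF$, let $m(t)$ be the mean value of $U(t)$ over $\Omega$. It is positive and Lipschitz continuous, with the bounded growth rate
\[
r(t)=\frac{m'(t)}{m(t)}=\frac{\int_\Omega\bar qU\,dx}{\int_\Omega U\,dx}.
\]

\begin{proposition}\label{maxp}
The following assertions hold.
\begin{itemize}
\item[(i)] $\bar q(x,t)=r(t)$ for a.e. $(x,t)\in\Omega\times\cF$.
\item[(ii)] For $0\leq t_1<t_2\leq1$,
\[
\ln\frac{M(t_2)}{M(t_1)}\leq-\lambda\,\big|[t_1,t_2]\setminus\cF\big|+\int_{[t_1,t_2]\cap\cF}r(t)\,dt .
\]
\end{itemize}
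\end{proposition}

\begin{proof}
(i) The function $U-m$ belongs to $W^{1,2}(Q)$ and vanishes on $\Omega\times\cF$. Its weak derivatives therefore vanish a.e. on that set, so that $U_t=m'$ there. Also $\Delta U=0$ a.e. on $\Omega\times\cF$. The equation in \eqref{limit} now reads $m'=\bar qm$.

(ii) If $[t_1,t_2]\cap\cF$ is empty, this is Lemma \ref{decay}. Otherwise let $t_1'$ and $t_2'$ be its least and greatest elements. The set $[t_1',t_2']\setminus\cF$ is a countable union of disjoint intervals $(a_j,b_j)$ with endpoints in $\cF$. Since $M=m$ on $\cF$, Lemma \ref{decay} gives
\[
\int_{a_j}^{b_j}r\,dt=\ln\frac{M(b_j)}{M(a_j)}\leq-\lambda(b_j-a_j).
\]
Summing over $j$, we get
\[
\ln\frac{M(t_2')}{M(t_1')}=\int_{t_1'}^{t_2'}r\,dt\leq-\lambda\,\big|[t_1',t_2']\setminus\cF\big|+\int_{[t_1,t_2]\cap\cF}r\,dt .
\]
It remains to apply Lemma \ref{decay} on $(t_1,t_1')$ and on $(t_2',t_2)$.
\end{proof}

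\section{Suppression of the Disease by Low-Risk Sites}

We first treat the general system \eqref{gen}, under the additional hypothesis that there is a refuge:
\begin{itemize}
\item[(H3)] $q\leq-\lambda$ on $\omega_0$ at all times, where $\omega_0\subset\Omega$ is a fixed set of positive measure.
\end{itemize}

\begin{theorem}\label{general}
Let $0<\mu<\lambda$. There is a constant $C$, depending only on $\Omega,d_I,D,K,\lambda,\mu$ and $\omega_0$, with the following property. If $\chi\geq2$, $0<d_S\leq D$, and $(S,I)$ solves \eqref{gen} and satisfies {\rm(H1)--(H3)} for $t>0$, with $I$ continuous up to $t=0$, then
\be\label{est}
\|I(t)\|\leq Ce^{-\mu t}\|I(0)\|+C\rho(\chi)\quad\text{for all }t\geq0 .
\ee
\end{theorem}

\begin{proof}
We claim that there is $R>0$, depending only on the quantities listed, such that for $t\geq2$
\be\label{step}
\|I(t)\|\geq R\rho(\chi)\quad\Longrightarrow\quad\|I(t+1)\|\leq e^{-\mu}\|I(t)\|.
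\ee
If not, translations in time produce a sequence as in Proposition \ref{compact} with $\|I_k(1)\|>e^{-\mu}\|I_k(0)\|$. Its limit $(U,\bar q)$ solves \eqref{limit} and has $M(0)=1$ and $M(1)\geq e^{-\mu}$. By (H3), $\bar q\leq-\lambda$ a.e. on $\omega_0\times(0,1)$. Since $|\omega_0|>0$, Proposition \ref{maxp}(i) shows that $r\leq-\lambda$ a.e. on $\cF$. Then Proposition \ref{maxp}(ii) gives $M(1)\leq e^{-\lambda}$, a contradiction.

By \eqref{step} and \eqref{harnack}, for integers $j\geq2$,
\[
\|I(j+1)\|\leq\max\big\{e^{-\mu}\|I(j)\|,\ e^KR\rho(\chi)\big\}.
\]
By induction, $\|I(j)\|\leq\max\{e^{-\mu(j-2)}\|I(2)\|,\ e^KR\rho(\chi)\}$. Another use of \eqref{harnack} gives \eqref{est}.
\end{proof}

For the two SIS models this yields the following result.

\begin{theorem}\label{suppress}
Suppose that $\beta(x_0)<\gamma(x_0)$ for some $x_0\in\Ob$, and let
\[
0<\mu<\min\Big\{\gamma_*,\ \max_{\Ob}(\gamma-\beta)\Big\}.
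\]
Then, for $\chi\geq2$ and $0<d_S\leq D$, every solution of \eqref{SIS1} or \eqref{SIS2} satisfies \eqref{est}, with a constant which depends on the initial data only through an upper bound for $\int_\Omega(S_0+I_0)\,dx$. Moreover,
\[
\limsup_{t\to\infty}\|I(t)\|\leq C\rho(\chi)
\]
with $C$ independent of $\chi$, $d_S$ and the initial data.
\end{theorem}

\begin{proof}
Choose $\lambda$ with $\mu<\lambda<\min\{\gamma_*,\max(\gamma-\beta)\}$. Since $q\leq\beta-\gamma$, hypothesis (H3) holds on the nonempty open set $\omega_0=\{x\in\Omega:\gamma(x)-\beta(x)>\lambda\}$. By Lemma \ref{L1}, Theorem \ref{general} applies. For the last assertion, we apply it from a time after which $\int_\Omega(S+I)\,dx\leq K_0$.
\end{proof}

\begin{remark}\rm
For equilibria, $\|I\|\leq C\chi^{-1/2}$ in every dimension. Indeed, for time-independent solutions $\Delta u_k=-q_ku_k/d_I$ is bounded, so we may take $\zeta=u_k$ in \eqref{test}. Then Proposition \ref{compact} and \eqref{step} hold with $\chi^{-1/2}$ in place of $\rho(\chi)$.
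\end{remark}

\begin{remark}\rm
Theorem \ref{general} also covers \eqref{SIS1} and \eqref{SIS2} with bounded positive rates $\beta(x,t)$ and $\gamma(x,t)$, provided that $\gamma\geq\lambda$ everywhere and $\gamma-\beta\geq\lambda$ on $\omega_0$. It applies as well to global classical solutions of the predator-evasion model in which $S$ is the prey, $I$ is the predator, and
\[
h=S(1-S)-b(x)\frac{SI}{1+S},\qquad q=b(x)\frac{S}{1+S}-\lambda,
\]
with $b\geq0$ vanishing on a protection zone $\omega_0$. In that model, adding the equations bounds $\int_\Omega(S+I)\,dx$, and then \eqref{harnack} bounds $I$. Hence (H1)--(H3) hold with $K$ independent of $\chi$.
\end{remark}

\section{A Lower Bound for the Model with Varying Total Population}

We next show that the exponent $\frac12$ in Theorems \ref{general} and \ref{suppress} cannot be improved. Let $\lambda^*$ be the principal eigenvalue of $-d_I\Delta+\gamma-\beta$ under Neumann boundary conditions, and let $\phi^*>0$ be a corresponding eigenfunction. By the definition of $\mathcal R_0$, we have $\lambda^*<0$ exactly when $\mathcal R_0>1$. For either model, the function $Y(t)=\int_\Omega I\phi^*dx$ satisfies
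\be\label{Y}
Y'=-\lambda^*Y-\int_\Omega\beta(1-\theta)I\phi^*\,dx .
\ee

\begin{theorem}\label{lower}
Suppose that $\mathcal R_0>1$. There is $c>0$, independent of $\chi\geq0$, $d_S>0$ and the initial data, such that every solution of \eqref{SIS2} satisfies
\[
\liminf_{t\to\infty}\min_{\Ob}I(t)\geq c\,(1+\chi)^{-1/2}.
\]
In particular, \eqref{twosided} holds for $\chi\geq2$ and $0<d_S\leq D$ if there is also a low-risk site.
\end{theorem}

\begin{proof}
Fix $t_0\geq2$, and put $M=\|I(t_0)\|$ and $Q_0=\Omega\times(t_0,t_0+1)$. By Lemma \ref{reg}(i), applied with $K=\beta^*+\gamma^*$,
\be\label{Q0}
cM\leq I\leq CM\ \text{ in }Q_0,\qquad\int_{Q_0}|\Delta I|\,dxdt\leq CM .
\ee
For $\delta>0$, let $b(s)=s/(s+\delta)$. Then $b''<0$, $sb'\leq\frac14$ and $sb'-b=-b^2$. The last identity gives $Sb''(S)\nabla S=-\nabla(b(S)^2)$. Since $h\geq\Lambda_*-(1+\beta^*)S$, we obtain
\begin{align*}
\frac d{dt}\int_\Omega b(S)\,dx&=-d_S\int_\Omega b''(S)|\nabla S|^2dx-\chi\int_\Omega b(S)^2\Delta I\,dx+\int_\Omega b'(S)h\,dx\\
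&\geq-\chi\int_\Omega|\Delta I|\,dx+\Lambda_*\int_\Omega b'(S)\,dx-C .
\end{align*}
We integrate in time, using \eqref{Q0} and $0\leq b\leq1$. As $b'\geq1/(4\delta)$ on $[0,\delta]$, this shows that
\[
|Q_0\cap\{S\leq\delta\}|\leq C\delta(1+\chi M).
\]
On the rest of $Q_0$ we have $1-\theta=I/(S+I)\leq CM/\delta$. With the choice $\delta^2=M/(1+\chi M)$, we arrive at
\[
\int_{Q_0}(1-\theta)\,dxdt\leq C\delta(1+\chi M)+\frac{CM}\delta\leq C(M+\chi M^2)^{1/2}.
\]
By \eqref{Q0}, both $I\phi^*$ and $Y$ are comparable to $M$ in $Q_0$. Hence \eqref{Y} gives
\[
\ln\frac{Y(t_0+1)}{Y(t_0)}\geq|\lambda^*|-C(M+\chi M^2)^{1/2}.
\]
It follows that there is $c_1>0$ such that, with $Y_0=c_1(1+\chi)^{-1/2}$,
\[
Y(t_0)\leq Y_0\quad\Longrightarrow\quad Y(t_0+1)\geq e^{|\lambda^*|/2}Y(t_0).
\]
Also $Y'\geq-\beta^*Y$ by \eqref{Y}. Thus the sequence $(Y(j))_{j\geq2}$ exceeds $Y_0$ after finitely many steps, and afterwards it never falls below $e^{-\beta^*}Y_0$. So $Y(t)\geq e^{-2\beta^*}Y_0$ for all large $t$, and the conclusion follows from \eqref{harnack}.
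\end{proof}

\section{Asymptotic Behavior as $\chi\to\infty$}

In this section we prove \eqref{formula}. We begin with the equilibria, which provide the lower bound. By \cite[Theorems 3.7 and 6.3]{LPX}, each of \eqref{SIS1} and \eqref{SIS2} has at least one EE whenever $\mathcal R_0>1$. Every EE satisfies
\be\label{constraint}
\int_\Omega(S+I)\,dx=N\ \text{ for \eqref{SIS1}},\qquad\int_\Omega S\,dx=L\ \text{ for \eqref{SIS2}}.
\ee
If $\Gamma<\infty$, then $\beta>\gamma$ a.e. and $(\beta-\gamma)^{-1}\in L^1(\Omega)$. In particular $\mathcal R_0>1$, as is seen by taking $\varphi=1$ in its definition.

\begin{theorem}\label{EE}
Suppose that $\Gamma<\infty$. Let $(S_k,I_k)$ be any EE of \eqref{SIS1}, or of \eqref{SIS2}, with $\chi=\chi_k\to\infty$ and $d_S=d_{S,k}\in(0,D]$. Then
\[
I_k\to I_\infty\ \text{ in }C^1(\Ob),\qquad S_k\to\frac{\gamma}{\beta-\gamma}\,I_\infty\ \text{ in }L^1(\Omega),
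\]
where $I_\infty$ is the constant in \eqref{formula}.
\end{theorem}

\begin{proof}
It suffices to prove the convergence along a subsequence of any given sequence. Put $M_k=\|I_k\|$ and $f_k=q_kI_k=-d_I\Delta I_k$. By Lemma \ref{L1} and \eqref{harnack}, $M_k$ is bounded and $I_k\geq cM_k$. We omit the index $k$ in the first two steps.

\emph{Step 1. An inequality on the level sets of $S$.} Let $\psi$ be smooth and nondecreasing, and let $\Psi(s)=\int_0^s\tau\psi'(\tau)\,d\tau$. We multiply the equation for $S$ by $\psi(S)$ and note that
\[
\int_\Omega\psi(S)\nabla\cdot(S\nabla I)\,dx=\int_\Omega\Psi(S)\Delta I\,dx=-\frac1{d_I}\int_\Omega\Psi(S)f\,dx .
\]
The diffusion term has a favorable sign, and so
\[
\int_\Omega\Big(\psi(S)+\frac\chi{d_I}\Psi(S)\Big)f\,dx\leq\sigma\int_\Omega\psi(S)(\Lambda-S)\,dx .
\]
Given $\ell>0$, take $\psi=0$ on $[0,\ell]$ and $\psi=1$ on $[\ell+\varepsilon,\infty)$. As $\varepsilon\to0$, the functions $\psi(S)$ and $\Psi(S)/\ell$ converge boundedly to the indicator function of $\{S>\ell\}$. Therefore
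\be\label{level}
\int_{\{S>\ell\}}f\,dx\leq\frac{\sigma d_I\Lambda^*}{\chi\ell}\,|\{S>\ell\}|\quad\text{for all }\ell>0 .
\ee

\emph{Step 2. Uniform integrability.} On $\{S>\ell\}$ we have
\[
(\beta-\gamma)I=f+\frac{\beta I^2}{S+I}\leq f+\frac{\beta^*M^2}{\ell}.
\]
Moreover $\sigma/\chi\leq CM^2$ by Theorem \ref{lower}. Since $I\geq cM$, it follows from \eqref{level} that
\[
\int_{\{S>\ell\}}(\beta-\gamma)\,dx\leq\frac{C_1M}{\ell}\,|\{S>\ell\}| .
\]
By Chebyshev's inequality, $\beta-\gamma\leq2C_1M/\ell$ on at least half of $\{S>\ell\}$. Thus
\[
|\{S>\ell\}|\leq2\,\Big|\Big\{\frac{2C_1M}{\beta-\gamma}\geq\ell\Big\}\Big|\quad\text{for all }\ell>0 .
\]
As $(\beta-\gamma)^{-1}\in L^1(\Omega)$ and $M_k$ is bounded, the sequence $(S_k)$ is uniformly integrable, and $\int_\Omega S_k\,dx\leq CM_k$. In view of \eqref{constraint}, this implies $M_k\geq c$.

\emph{Step 3. Convergence of $I_k$.} Proposition \ref{compact} now applies with $\lambda=\gamma_*$. Its limit $U$ is independent of time, so $U$ is constant by Lemma \ref{decay}. Hence, along a subsequence, $I_k\to m$ in $C^1(\Ob)$ for some constant $m>0$. The bounded functions $f_k=-d_I\Delta I_k$ then tend to zero weakly$^*$ in $L^\infty(\Omega)$.

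\emph{Step 4. Convergence of $S_k$.} We use Minty's monotonicity argument. Put
\[
g(x,s)=m\Big(\frac{\beta(x)s}{s+m}-\gamma(x)\Big),\qquad\hat S=\frac{m\gamma}{\beta-\gamma},\qquad\psi(s)=1-e^{-s}.
\]
The function $g$ is strictly increasing in $s$, and $g(x,\hat S(x))=0$ a.e. Also $f_k-g(\cdot,S_k)\to0$ uniformly. By \eqref{level} and Fatou's lemma,
\[
\limsup_{k\to\infty}\int_\Omega f_k\psi(S_k)\,dx=\limsup_{k\to\infty}\int_0^\infty e^{-\ell}\int_{\{S_k>\ell\}}f_k\,dx\,d\ell\leq0,
\]
while $\int_\Omega f_k\psi(\hat S)\,dx\to0$ by Step 3. Consequently
\[
\limsup_{k\to\infty}\int_\Omega g(x,S_k)\big(\psi(S_k)-\psi(\hat S)\big)\,dx\leq0 .
\]
The integrand is nonnegative, so it tends to zero a.e. along a subsequence. By the strict monotonicity of $g$ and $\psi$, this forces $S_k\to\hat S$ a.e. Step 2 and Vitali's theorem give convergence in $L^1(\Omega)$. Finally, \eqref{constraint} becomes $m(|\Omega|+\Gamma)=N$ for \eqref{SIS1} and $m\Gamma=L$ for \eqref{SIS2}. Thus $m=I_\infty$.
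\end{proof}

When there is a low-risk site, the equilibria of the two models decay at different rates. We have seen that the rate is $\chi^{-1/2}$ for \eqref{SIS2}. The rate for \eqref{SIS1} is as follows.

\begin{proposition}\label{EE1}
Fix $d_S>0$. Suppose that $\mathcal R_0>1$ and that there is a low-risk site. Then, for large $\chi$, every EE of \eqref{SIS1} satisfies
\[
c\,\frac{\ln\chi}{\chi}\leq I\leq C\,\frac{\ln\chi}{\chi}\quad\text{on }\Ob,
\]
where $c$ and $C$ may depend on $d_S$.
\end{proposition}

\begin{proof}
By \eqref{harnack} it is enough to estimate $M=\|I\|$. As observed in \cite[Section 4]{LPX}, the function $w=I+\frac{d_S}{\chi}\ln(1+\chi S/d_I)$ solves $\nabla\cdot((d_I+\chi S)\nabla w)=0$ with $\partial_\nu w=0$, and so it is constant. Hence, for some constant $A>0$,
\be\label{gibbs}
S+d_I/\chi=Ae^{-\chi I/d_S}.
\ee

By Lemma \ref{reg}(i), the functions $u=I/M$ form a relatively compact subset of $C^1(\Ob)$. They cannot approach the constant $1$. For otherwise $qu=-d_I\Delta u$ would tend weakly to zero, whereas $qu\leq-c$ on a fixed open set of low-risk sites. Thus $u\leq1-c$ on a set of measure at least $c$. Comparing \eqref{gibbs} on this set with its value at a maximum point of $I$, we get $S+d_I/\chi\geq(d_I/\chi)e^{c\chi M/d_S}$ on the set. Since $\int_\Omega S\,dx\leq N$, the upper bound follows.

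Suppose next that $\chi M\leq\frac12d_S\ln\chi$ along a sequence $\chi\to\infty$. Then \eqref{gibbs} and \eqref{constraint} give
\[
\min_{\Ob}S+d_I/\chi\geq\chi^{-1/2}\max_{\Ob}S\geq\chi^{-1/2}\big(N/|\Omega|-M\big).
\]
So $I/S\to0$ and $\theta\to1$ uniformly. This contradicts \eqref{Y}, in which $Y'=0$ and $\lambda^*<0$.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}\label{main}
Let $n\geq1$, and let $\beta,\gamma,\Lambda$ be arbitrary positive H\"older continuous functions on $\Ob$. For each of the models \eqref{SIS1} and \eqref{SIS2}, the quantity defined in \eqref{defP} satisfies
\[
\lim_{\chi\to\infty}\cP(\chi)=I_\infty\quad\text{uniformly for }d_S\in(0,D],
\]
where $I_\infty=N/(|\Omega|+\Gamma)$ for \eqref{SIS1} and $I_\infty=L/\Gamma$ for \eqref{SIS2}. In particular, $\cP(\chi)\to0$ if and only if $\int_\Omega\frac{dx}{(\beta-\gamma)_+}=\infty$.
\end{theorem}

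\begin{proof}
By Lemma \ref{L1} and \eqref{harnack}, $\cP$ is bounded independently of $\chi$ and $d_S$. Let $\chi_k\to\infty$ and $d_{S,k}\in(0,D]$ be such that the corresponding values of $\cP$ converge to some number $A$. We have to show that $A=I_\infty$. The inequality $A\geq I_\infty$ is trivial if $\Gamma=\infty$, and it follows from Theorem \ref{EE} and the existence of an EE if $\Gamma<\infty$. Suppose, for contradiction, that $A>I_\infty$.

\emph{Step 1. A limit which attains its maximum at the final time.} Choose solutions $(S_k,I_k)$ which attain the supremum in \eqref{defP} up to $1/k$. After large translations in time, we may assume that
\[
\|I_k(1)\|\to A,\qquad\sup_{t\geq-k}\|I_k(t)\|\leq A+o(1),\qquad\sup_{t\geq-k}\int_\Omega(S_k+I_k)\,dx\leq K_0 .
\]
By \eqref{harnack}, $\|I_k(0)\|$ lies between two positive constants for large $k$. Hence Proposition \ref{compact} applies with $\lambda=\gamma_*$. Problem \eqref{limit} is invariant under multiplication of $U$ by a positive constant. So, along a subsequence, $I_k$ itself converges in $C([0,1];C^1(\Ob))$ to a solution $U$ of \eqref{limit}. We may also assume that $\theta_k\to\bar\theta$ weakly$^*$ in $L^\infty(Q)$. Then $\bar q=\beta\bar\theta-\gamma$, and in the notation of Section 3,
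\be\label{top}
M(t)\leq A=M(1)\quad\text{for }0\leq t\leq1 .
\ee

\emph{Step 2. The constraint imposed by the total population.} Let $T_k(t)=\int_\Omega(S_k+I_k)\,dx$. For \eqref{SIS1} we have $T_k=N$, and we put $B=N$. For \eqref{SIS2} we put $B=L+|\Omega|A$, and we have
\[
T_k'+T_k=L+\int_\Omega I_k\,dx\leq B+o(1)\quad\text{for }t\geq-k,\qquad T_k(-k)\leq K_0 .
\]
In both cases $T_k\leq B+o(1)$ on $[0,1]$, and the assumption $A>I_\infty$ is equivalent to $A(|\Omega|+\Gamma)>B$.

For $\varepsilon>0$, set $a(x)=\min\{\gamma(x)/\beta(x),1\}-\varepsilon$. By monotone convergence,
\[
H_\varepsilon:=\int_\Omega\frac{dx}{1-a}\ \longrightarrow\ \int_\Omega\frac{\beta}{(\beta-\gamma)_+}\,dx=|\Omega|+\Gamma\quad\text{as }\varepsilon\to0 .
\]
We fix $\varepsilon$ with $AH_\varepsilon>B$, and then $\tau\in(0,1)$ such that
\be\label{excess}
M(t)H_\varepsilon>B\quad\text{for }1-\tau\leq t\leq1 .
\ee
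Since $z\mapsto1/(1-z)$ is convex on $(-\infty,1)$,
\[
S_k+I_k=\frac{I_k}{1-\theta_k}\geq I_k\Big(\frac1{1-a}+\frac{\theta_k-a}{(1-a)^2}\Big).
\]
We integrate over $\Omega$ and over an arbitrary subinterval of $(0,1)$, and let $k\to\infty$. This gives
\be\label{budget}
B\geq\int_\Omega U\Big(\frac1{1-a}+\frac{\bar\theta-a}{(1-a)^2}\Big)dx\quad\text{for a.e. }t\in(0,1).
\ee

\emph{Step 3. Conclusion.} By Proposition \ref{maxp}(i), for a.e. $t\in\cF\cap[1-\tau,1]$ we have $U(t)\equiv M(t)$ and $\bar\theta=(\gamma+r(t))/\beta$ a.e. in $\Omega$. If $r(t)\geq-\varepsilon\beta_*$, then $\bar\theta\geq\gamma/\beta-\varepsilon\geq a$. In that case \eqref{budget} gives $B\geq M(t)H_\varepsilon$, contrary to \eqref{excess}. Hence $r<-\varepsilon\beta_*$ a.e. on $\cF\cap[1-\tau,1]$. Proposition \ref{maxp}(ii) and \eqref{top} now yield
\[
A=M(1)\leq e^{-\tau\min\{\gamma_*,\,\varepsilon\beta_*\}}M(1-\tau)<A .
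\]
This contradiction proves the theorem.
\end{proof}

\end{document}
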